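\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.3cm]{geometry}
\setlist{topsep=0.5ex,itemsep=0ex}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cF}{\mathcal F}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bal}{bal}

\title{\bf Minimum degree stability thresholds are\\ approximable but undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $(r+1)$-chromatic graph $H$, let $\delta_H$ be the minimum degree threshold above which $n$-vertex $H$-free graphs are within $o(n^2)$ edges of being $r$-partite. For $r\ge3$, Illingworth determined $\delta_H$ unless $H$ is homomorphic to each of eleven test graphs, and asked how the remaining values behave.

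We show that a finite list of test graphs determines $\delta_H$ to within any given error for all $H$, but that no exact classification of this kind exists. For each $r\ge3$ there is an interval with left endpoint $1-1/(r-1)$ in which every algebraic number $x$ is a value of $\delta_H$. For each such $x$ it is undecidable whether $\delta_H=x$. Transcendental values also occur.
\end{abstract}

\section{Introduction}

An $H$-free graph of large enough minimum degree is nearly $(\chi(H)-1)$-partite, and one would like to know how large is large enough. For cliques the answer is classical.

\begin{theorem}[Andr\'asfai--Erd\H os--S\'os, \cite{AES}]
For $r\ge2$, every $n$-vertex $K_{r+1}$-free graph of minimum degree greater than $(1-1/(r-1/3))n$ is $r$-colourable, and the constant cannot be lowered.
\end{theorem}

For an $(r+1)$-chromatic graph $H$, let $\delta_H$ be the infimum of those $c$ for which every $n$-vertex $H$-free graph of minimum degree at least $cn$ becomes $r$-partite after the deletion of $o(n^2)$ edges. A theorem of Alon and Sudakov~\cite{AS} gives $\delta_H\le1-1/(r-1/3)$. Illingworth~\cite{Ill}, who introduced the parameter, showed for $r=2$ that $\delta_H=2/(2g+1)$, where $C_{2g+1}$ is the shortest odd cycle admitting no homomorphism from $H$. For larger $r$ he proved the following.

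\begin{theorem}[Illingworth, \cite{Ill}]\label{old}
There are explicit graphs $F_1,\dots,F_{11}$ and rationals $2/3=c_1>\dots>c_{11}=1/7$ with the following property. Let $\chi(H)=r+1\ge4$. If $g$ is least with $H\nrightarrow K_{r-3}+F_g$, then $\delta_H=1-1/(r-1+c_g)$. If there is no such $g$, then
\[1-\frac1{r-1}<\delta_H\le1-\frac1{r-1+1/7}.\]
\end{theorem}

He asked how the undetermined values behave and, in particular, whether $1-1/(r-1)$ is their only accumulation point. The natural hope is that the list continues and decides every $H$, as the odd cycles do when $r=2$. Our first result says that this is true up to any prescribed error.

\begin{theorem}[approximating $\delta_H$]\label{approx}
Let $r\ge3$ and $0<\eps<1/2$. List the graphs $L_g$ with $\chi(L_g)>r$, $|L_g|\le60r\eps^{-3}$ and $k_g:=\delta(L_g)/|L_g|>1-1/(r-1)$ so that $k_g$ is non-increasing. Let $\chi(H)=r+1$. If $g$ is least with $H\nrightarrow L_g$, then
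\[k_g\le\delta_H\le k_g+\eps.\]
If there is no such $g$, then $\delta_H\le1-1/(r-1)+\eps$.
\end{theorem}

So $\delta_H$ can be computed to any precision. Our main result is that the exact problem is very different.

\begin{theorem}[exact values of $\delta_H$]\label{main}
There is an absolute constant $c>0$ such that the following holds for all $r\ge3$. Let $x$ be an algebraic number with
\[1-\frac1{r-1}<x\le1-\frac1{r-1+c}.\]
\begin{itemize}
\item There is an $(r+1)$-chromatic graph $H$ with $\delta_H=x$.
\item No algorithm decides whether a given $(r+1)$-chromatic graph $H$ has $\delta_H=x$, even under the promise that $\delta_H\le x$.
\end{itemize}
Both statements also hold for infinitely many transcendental $x$ in this interval.
\end{theorem}

This answers Illingworth's question, since every point of the interval is an accumulation point. It also rules out an extension of Theorem~\ref{old} to all $H$: a decreasing sequence of constants, even an infinite one, cannot contain all the rationals in an interval.

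\subsection{Wider context -- spectra of thresholds}

Several related thresholds take few values. The chromatic threshold takes three values for each chromatic number at least three~\cite{ABGKM}. Ning, Wang and Xue~\cite{NWX} showed that the threshold for $H$-free graphs to be bipartite takes eight values as $H$ ranges over the 3-chromatic graphs. On the other hand, Gishboliner, Huang and Liu~\cite{GHL} found accumulation points among homomorphism thresholds. For $\delta_H$ itself, Xue~\cite{Xue} improved the $o(n^2)$ in the 3-chromatic case to $O(n^{2-\rho})$.

Theorem~\ref{main} is closer to what happens for hypergraphs, where Tur\'an densities can have arbitrarily large algebraic degree~\cite{LP} and Tur\'an problems can be undecidable~\cite{LL}. Hatami and Norine~\cite{HN} proved that linear inequalities between graph homomorphism densities are undecidable. Here such behaviour comes from a single forbidden 4-chromatic graph.

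\subsection{The construction and some motivation}

A \emph{generalised wheel} consists of a \emph{rim}, which is an odd cycle of length at least seven with any number of pendant leaves, and a \emph{hub}, which is an independent set joined to the rim arbitrarily. The proof of Theorem~\ref{main} has three parts.

First, a product of dense graphs maps to a generalised wheel only if one of its factors does (\S\ref{sec:prod}). This lets a single $H$ do the work of a finite list of forbidden configurations.

Second, we design a generalised wheel whose good weightings are tightly controlled, but which has room for an arbitrary bipartite graph between some leaves and part of the hub (\S\ref{sec:transfer}). This turns degree problems for bipartite graphs with finitely many types of vertex into values of $\delta_H$.

Third, we find one such problem whose optimal solutions must contain an infinite structure storing a two-dimensional array (\S\S\ref{sec:prog}--\ref{sec:tube}). The first row of the array supplies the digits of the optimum. Only the forbidden configurations depend on $x$, and the types do not, which is why $c$ is absolute. The idea of storing information in parts of geometrically decreasing weight is familiar from finitely forcible graphons~\cite{CKM}.

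\subsection{Notation}

We write $F\to G$ if there is a homomorphism from $F$ to $G$, $F+G$ for the join, and $F\times G$ for the categorical product. A \emph{weighted graph} is a countable graph with non-negative vertex weights of finite sum. The degree of a vertex is then the weight of its neighbourhood. A vertex \emph{misses} the vertices to which it is not adjacent, including itself. We take $0\in\NN$ and put
\[\lambda_r(D)=1-\frac1{r-1+1/D}=1-\frac{D}{(r-1)D+1}.\]

\subsection{Tools}

\begin{lemma}[{\cite[Theorem 1.7]{Ill}}]\label{hom}
If $\chi(H)=r+1$, then $\delta_H$ is the supremum of $\delta(G)/|G|$ over finite graphs $G$ with $\chi(G)>r$ and $H\nrightarrow G$.
\end{lemma}

By blowing up finite subgraphs, the lower bound applies equally to weighted $G$.

\begin{lemma}[Greenwell--Lov\'asz \cite{GL}; see also \cite{ADFS}]\label{dict}
For $r\ge3$, every independent set of size $r^{m-1}$ in the categorical power $K_r^m$ has the form $\{x:x_i=a\}$.
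\end{lemma}

We also use four classical facts.
\begin{itemize}
\item Hoffman's bound~\cite{Hof}: a point satisfying a fixed feasible system of linear inequalities to within $\eps$ is within $O(\eps)$ of a solution.
\item Berger's theorem~\cite{Ber}: it is undecidable whether a finite set of Wang tiles can tile the plane, or equivalently a quadrant.
\item Liouville's inequality: an irrational algebraic $y$ of degree $d$ satisfies $|y-p/q|=\Omega_y(q^{-d})$.
\item Kempner's theorem~\cite{Kem}: $\sum_n\beta^{-2^n}$ is transcendental for every integer $\beta\ge2$.
\end{itemize}

\section{Approximating $\delta_H$ -- proof of Theorem \ref{approx}}

In a dense graph the colours of a few vertices force the rest, as in Edwards's colouring algorithms~\cite{Edw}. We need the following form of this idea.

\begin{lemma}\label{cert}
Suppose $\chi(G)>r$ and any $r-1$ vertices of $G$ have at least $\eps|G|>0$ common neighbours. Then $\chi(G[Z])>r$ for some set $Z$ of at most $4r\eps^{-2}$ vertices.
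\end{lemma}

\begin{proof}
Take a maximal family $Q_1,\dots,Q_k$ of $(r-1)$-cliques with pairwise disjoint common neighbourhoods, so $k\le1/\eps$. For each vertex $v$ choose an $(r-1)$-clique $Q(v)$ in its neighbourhood. By maximality, some vertex $v'$ is adjacent to all of $Q(v)\cup Q_{i(v)}$ for some index $i(v)$. For each set $\{i(u),i(v)\}$ arising from an edge $uv$, select one such edge. Let $Z$ consist of the $Q_i$ together with $v$, $v'$ and $Q(v)$ for every end $v$ of a selected edge. Then $|Z|\le k(r-1)+k(k+1)(r+1)\le4rk^2$.

In an $r$-colouring of $G[Z]$, each such end $v$ has the colour absent from $Q_{i(v)}$. Giving every vertex $v$ of $G$ the colour absent from $Q_{i(v)}$ would therefore colour $G$ properly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
The lower bound follows from Lemma~\ref{hom}. For the upper bounds we may assume $\delta_H>1-1/(r-1)+\eps$. Take $G$ as in Lemma~\ref{hom} with $\delta(G)\ge(\delta_H-\eps/3)|G|$, and take $Z$ from Lemma~\ref{cert}. Sample $s=\lceil50r\eps^{-3}\rceil$ vertices independently and uniformly. Let $F$ be the graph on $Z$ and the samples, with repeated vertices treated as twins. Then $\chi(F)>r$, $H\nrightarrow F$ and $|F|\le60r\eps^{-3}$.

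By Hoeffding's inequality, a given vertex of $F$ has degree below $(\delta_H-2\eps/3)(s-1)$ with probability at most $e^{-10r/\eps}<1/|F|$. So for some outcome $\delta(F)\ge(\delta_H-\eps)|F|$, and this $F$ is on the list.
\end{proof}

\section{Products and generalised wheels}\label{sec:prod}

The next lemma is in the spirit of results on Hedetniemi's conjecture for graphs containing large cliques~\cite{BEL,LT}. Call a finite graph \emph{$r$-rich} if it is connected, has an edge, and has every edge in a $K_r$.

\begin{lemma}\label{prod}
Let $r\ge3$, let $\Psi$ be a generalised wheel, and let $F_1,\dots,F_m$ be $r$-rich. If $F_1\times\dots\times F_m\to K_{r-3}+\Psi$, then $F_i\to K_{r-3}+\Psi$ for some $i$.
\end{lemma}

\begin{proof}
Let $f$ be the homomorphism. Partition the target into the rim and $r-2$ independent sets $B_j$, namely the hub and the vertices of $K_{r-3}$. Every $K_r$ in the target meets each $B_j$ exactly once.

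A \emph{box} is a product of $r$-cliques, one from each $F_i$. A box can be partitioned into $r$-cliques, so each $f^{-1}(B_j)$ has density $1/r$ in it. By Lemma~\ref{dict}, each of these sets is determined within the box by one coordinate. The sets are disjoint, so it is the same coordinate for all $j$; call it the \emph{direction} of the box. Suppose two boxes differ only in their $i$th cliques, and these cliques intersect. If either box has a direction other than $i$, this can be seen on their intersection, so the directions agree. By richness, all boxes have the same direction, say $1$.

Fix a triangle $y_1y_2y_3$ in a box of $F_2\times\dots\times F_m$ and put $f_a(x)=f(x,y_a)$. For each $x\in F_1$ the three images lie in the same part, and $f_a(x)$ is adjacent to $f_b(x')$ whenever $xx'$ is an edge and $a\ne b$. If the part is some $B_j$, put $g(x)=f_3(x)$. Otherwise, by considering a $K_r$ containing $x$, we see that $f_1(x)$ and $f_2(x)$ have a common neighbour in the rim. Number the cycle cyclically and give each leaf the position of its neighbour on the cycle. The positions of $f_1(x)$ and $f_2(x)$ differ by at most two, and we let $g(x)$ be the earlier one. In a tie they have the same rim neighbours, and we take either.

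Clearly $g$ preserves the edges with an end sent to some $B_j$. For any other edge $xx'$, the six vertices $f_a(x),f_a(x')$ form a closed walk in the rim. It is too short to wind around the cycle, so we may regard their positions as integers. Suppose $f_1(x)$ is strictly before $f_2(x)$ and $f_1(x')$ is strictly before $f_2(x')$. The edges $f_1(x)f_2(x')$ and $f_2(x)f_1(x')$ each change position by at most one. This forces all four vertices to be on the cycle, with $f_1(x)$ and $f_2(x)$ consecutive, which is impossible as they have a common rim neighbour. The same holds with $1$ and $2$ exchanged. So, up to ties, $g(x)g(x')$ is one of these two edges.
\end{proof}

\section{From bipartite systems to $\delta_H$}\label{sec:transfer}

Fix a finite set of \emph{types}, split into two \emph{sides} $T_0$ and $T_1$. In a \emph{typed graph} each vertex has a type and each edge joins the two sides. Throughout, $\cF$ is a finite family of finite typed graphs without isolated vertices. A typed graph \emph{avoids} $\cF$ if it admits no type-preserving homomorphism from a member of $\cF$.

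A \emph{system} consists of the types and two non-empty rational polytopes $\Pi_0,\Pi_1$. The coordinates of $\Pi_c$ include a \emph{weight} $\beta_t\ge0$ for each $t\in T_c$ and a \emph{demand} $a_t\ge0$ for each $t\in T_{1-c}$. Those of $\Pi_0$ also include a \emph{cost} $\theta\in[0,1]$. An \emph{$\eps$-solution} for $\cF$ is a point of $\Pi_0\times\Pi_1$ together with a weighted typed graph avoiding $\cF$, in which each type $t$ has total weight within $\eps$ of $\beta_t$ and each vertex of type $t$ has degree at least $a_t-\eps$.

\begin{proposition}\label{transfer}
Fix a system and $K>0$. For every sufficiently large real $D$ there are positive integers $D_0,D_1$ with $1/3\le(D-D_0)/D_1\le1/2$ and the following property. From $r\ge3$ and $\cF$ one can compute an $(r+1)$-chromatic graph $H$ such that, for all $\theta\in[0,1]$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item if there is a $0$-solution of cost $\theta$, then $\delta_H\ge\lambda_r(D_0+D_1\theta)$;
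\item if $\delta_H>\lambda_r(D_0+D_1\theta)$, then for some $\eps\ge0$ there is an $\eps$-solution of cost at most $\theta-K\eps$.
\end{enumerate}
\end{proposition}

\subsection{Removing the polytopes}

Suppose we have $m$ types on each side, an integer $2\le n\le m$ and a distinguished type $i_0\in T_1$. A \emph{unit $\eps$-solution of cost $\theta$} for $\cF'$ is a weighted typed graph avoiding $\cF'$ in which every type has weight $1$ and every vertex misses weight at most $n+\eps$ on the other side, except that vertices of type $i_0$ may miss $n+\theta+\eps$.

\begin{lemma}\label{unit}
For every system there are $m,n,i_0,C$ and a computable map $\cF\mapsto\cF'$ such that a $0$-solution of cost $\theta$ yields a unit $0$-solution of cost $\theta$, and a unit $\eps$-solution of cost $\theta$ yields a $C\eps$-solution of cost at most $\theta+C\eps$.
\end{lemma}

\begin{proof}
Project away any additional coordinates and rescale the weights and demands, so that all variables lie in $[0,1]$. Clear denominators and introduce copies of variables, constrained to be equal. Each $\Pi_c$ is now defined by inequalities saying that a sum of terms $z$ or $1-z$, in distinct variables, is at least a non-negative integer.

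Create a type on side $c$ for each variable of $\Pi_c$, and a \emph{checker} type on side $1-c$ for each of its inequalities. Let $i_0$ be one more checker, for the inequality $1-\theta\ge1$. The \emph{need} of a checker is its right-hand side. The need of $\beta_t$ is one more than the number of checkers with the term $\beta_t$. All other needs are zero. Let $d$ be the largest need. Add $d$ \emph{padding} types to each side, and then types of need zero until both sides have the same number $m\ge d+2$ of types. Put $n=m-d$.

We permit only the following edges, some of whose ends are labelled \emph{on} or \emph{off}.
\begin{itemize}
\item Edges between $\beta_t$ and $\beta_{t'}$, on at both ends.
\item Edges between $\beta_t$ and $a_t$, on at $\beta_t$ and off at $a_t$.
\item Edges between a checker and one of its variables $z$, on at $z$ for a term $z$ and off at $z$ for a term $1-z$.
\item Edges between padding types, and between a type of need $k$ and the first $d-k$ padding types opposite it. A type $\beta_t$ may also be joined to the remaining padding types, by edges that are off at $\beta_t$.
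\end{itemize}
The family $\cF'$ forbids all other edges, any vertex at which both labels occur, and the members of $\cF$ (on the types $\beta_t$).

Given a $0$-solution, split each variable type $z$ into an on vertex of weight $z$ and an off vertex of weight $1-z$. Let every other type be a single vertex. Include all permitted edges whose labels match, and then replace the on vertices of the types $\beta_t$ by the given typed graph. All degrees are at least $d$, or $d-\theta$ for $i_0$, as required.

Conversely, in a unit $\eps$-solution call a vertex on if the label off does not occur at it, and let $z$ be the weight of the on vertices of type $z$. The checkers show that the inequalities hold to within $\eps$ and that the cost variable is at most $\theta+\eps$. An on vertex of type $\beta_t$ has degree at most $1-a_t$ into type $a_t$. Hence it has degree at least $a_t-\eps$ into the on vertices of the types $\beta_{t'}$. Now apply Hoffman's bound.
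\end{proof}

\subsection{A rigid generalised wheel}

Fix $m,n,i_0$, let $M$ be a positive integer and let $N$ be large. Split $\{n+1,\dots,N\}$ into consecutive intervals $I,J,P,Q$ with $|I|=|J|=m$ and $|P|=M-1$. Identify $I$ with $T_1$ and $J$ with $T_0$, so that $i_0\in I$.

The generalised wheel $\Phi$ has rim $R$ consisting of the $(6N-1)$-cycle
\[a_1p_1h_1q_1e_1f_1\ a_2p_2h_2q_2e_2f_2\ \cdots\ a_Np_Nh_Nq_Ne_N\]
and a leaf $\ell_i$ at $h_i$ for each $i>n$. Its hub is $B=\{b_0,\dots,b_N\}$. All edges between hub and rim are present, except that $b_i$ misses $p_i$ for $i\ge1$, and $q_i$ is missed as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Index & Hub vertices missing $q_i$\\
\midrule
$i\le n$ & $b_{i-1}$\\
$i\in I$ & $b_1$, and $b_j$ for the first $n-1$ members $j$ of $J$\\
$i\in J$ & $b_0$\\
$i\in P$ & $b_0$ and $b_{i_0}$\\
$i\in Q$ & $b_0$, and $b_j$ for all $j\in I\setminus\{i_0\}$\\
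\bottomrule
\end{tabular}
\end{center}
Given a weighting $w$, we use the name of a vertex for its weight, with $\ell_i=0$ for $i\le n$ and $f_N=0$. Let $\mu(v)$ be the weight that a rim vertex $v$ misses in the hub, or that a hub vertex $v$ misses in the rim. Given $D$, put $s=D-w(B)$ and $t=w(R)-D$. The total weight is at least $2D+1$ exactly when $t\ge s+1$. A vertex $v$ misses weight at most $D$ exactly when
\begin{equation}\label{con}
w(N(v)\cap R)\ge t+\mu(v)\quad(v\in R),\qquad\qquad\mu(v)\le s\quad(v\in B).
\end{equation}

The \emph{standard weighting} has $a_i=n+1$, $e_N=n$, $e_i=0$ for $i<N$, and
\begin{gather*}
(p_i,q_i,\ell_i)=\begin{cases}(i,n+1-i,0)&i\le n,\\(n,0,1)&i\in I,\\(0,0,n+1)&\text{otherwise,}\end{cases}
\qquad f_i=n+1-\min(q_i,p_{i+1})\quad(i<N),\\
b_0=(2N-1)(n+1)+\sum f_i,\qquad b_i=h_i=n+1+\mu(q_i)-e_i.
\end{gather*}
The table shows that the last definition is not circular. Put $g=b_0+n+1$, $D_0=w(B)+n$ and $D_1=Mg$, and note that $2N(n+1)\le g\le3N(n+1)$. Adding up gives $w(R)-w(B)=2n+1$. So for $D=D_0$ we have $s=n$ and $t=n+1$, and \eqref{con} holds at every vertex. Moreover,
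\begin{equation}\label{room}
\ell_i=1,\quad h_i-t=ng\quad(i\in I),\qquad\qquad b_j=g,\quad\mu(b_j)=0\quad(j\in J).
\end{equation}

\begin{lemma}\label{frame}
Take any weighting of $\Phi$ and any $D$ such that $t\ge s+1$ and \eqref{con} holds on the cycle.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{con} holds at some hub vertex, then all hub vertices have positive weight.
\item If \eqref{con} holds at all hub vertices, then $b_j\ge g$ for $j\in J$ and $\ell_i\ge n+1-s$ for $i\in I$. If also $N$ is large in terms of $m$ and $M$, there are $\theta',\eps\ge0$ with
\[D\ge D_0+D_1\theta'+\frac{Ng\eps}{6(n+1)},\qquad s\le n+\eps,\qquad h_i-t\le g(n+\eps+\theta'\mathbf 1_{i=i_0})\quad(i\in I).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The constraints at $p_i$ and $h_i$ say that $\eta_i:=a_i+h_i-t-b_i\ge0$ and $p_i+q_i+\ell_i\ge t$. Since $w(R)-w(B)=s+t\le2t-1$, we obtain the first of the following inequalities. The second is the constraint at $q_i$.
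\begin{equation}\label{hub}
b_0\ge(2N-2)t+1+\sum(\eta_i+e_i+f_i),\qquad b_i\ge a_i+\mu(q_i)-e_i-\eta_i.
\end{equation}
In (i) we have $t>s\ge0$. Following the table from any $b_i$ back to $b_0$ gives $b_i\ge b_0-\sum(\eta_j+e_j)>0$.

For (ii), put $\sigma=s-n$. Adding the constraints at $b_0,\dots,b_n$ gives $nt+\sum_{i>n}q_i\le(n+1)s$, so $\sum_{i>n}q_i\le\sigma$. For $i\in I$ we get $\ell_i\ge t-p_i-q_i\ge1-\sigma$, as claimed. We have $q_1,p_n\le s$. Comparing $p_i+q_{i+1}\le s$ with the constraints at $h_i$ and $h_{i+1}$ gives $q_{i+1}\le q_i-1$ and $p_i\le p_{i+1}-1$ for $i<n$.

Let a dot denote the excess of a quantity over its standard value. We have shown that $\dot q_i\le\sigma$ for all $i$ and $\dot p_i\le\sigma$ for $i\le n$, while $\dot t\ge\sigma\ge0$. The constraints at the vertices $e_i$ and $a_i$ now give $\dot f_i\ge0$, $\dot e_N\ge0$ and $\dot a_1\ge0$. Thus all $\dot e_i\ge0$. The constraint at $f_{i-1}$ gives $\dot a_i\ge-\dot e_{i-1}$, which also holds for $i=1$ if we set $\dot e_0=0$. Put
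\[\Delta=(2N-2)\dot t+\sum(\eta_i+\dot e_i),\qquad\kappa_i=\eta_i+\dot e_{i-1}+\dot e_i.\]
Then $\sum\kappa_i\le2\Delta$, and $\kappa_i+\kappa_j\le\Delta$ when $|i-j|\ge2$. The standard weighting has equality in \eqref{hub}, so
\[\dot b_0\ge\Delta,\qquad\dot b_i\ge\dot\mu(q_i)-\kappa_i.\]

We read off the consequences from the table. For $i\in J\cup\{1\}$ we have $\dot b_i\ge\Delta-\kappa_i\ge0$. For $i\le n$ we have $\dot b_i\ge-\Delta$. For $i\in I$ we have $\dot b_i\ge\Delta-\kappa_1-\kappa_i\ge0$. For $i\in P$ we have $\dot b_i\ge\dot b_{i_0}$. For $i\in Q$ we have $\dot b_i\ge E-\kappa_i$, where $E=\Delta+\sum_{j\in I\setminus\{i_0\}}\dot b_j$. Hence, for large $N$,
\[D-D_0\ge M\dot b_{i_0}+|Q|E-(n+2)\Delta\ge M\dot b_{i_0}+NE/2.\]
Finally, $\sigma\le E/N$, and $h_i-t=b_i+\eta_i-a_i\le ng+\dot b_i+\kappa_i$ for $i\in I$. Take $\theta'=\dot b_{i_0}/g$ and $\eps=3(n+1)E/g$.
\end{proof}

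\subsection{Proof of Proposition \ref{transfer}}

Take $m,n,i_0,\cF'$ from Lemma~\ref{unit}. Increasing $N$ by one raises $g$ by $3(n+1)$, changes each standard hub weight by $O_m(1)$ and adds a hub vertex of weight $O_m(g)$. So $D_0$ changes by $O_m(g)$. Fix $M$ large in terms of $m$. For large $N$, consecutive values of $D_0+D_1/3$ then differ by at most $D_1/6$. Thus every large $D$ satisfies $1/3\le(D-D_0)/D_1\le1/2$ for some large $N$. Fix this $N$, and from now on write $D=D_0+D_1\theta$.

Call a homomorphism to $K_{r-3}+\Phi$ a \emph{valid colouring} if the typed graph formed by the preimages of the $\ell_i$ ($i\in I$) and the $b_j$ ($j\in J$) avoids $\cF'$. For a computable bound $z\ge r+1$ specified below, define
\[H=\prod\{F:\ F\text{ is $r$-rich},\ |F|\le z,\ \chi(F)>r,\ F\text{ has no valid colouring}\}.\]
One factor is $K_{r+1}$, so $\chi(H)\le r+1$. Applying Lemma~\ref{prod} with a 3-colourable generalised wheel that contains a triangle shows that $\chi(H)>r$.

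\medskip\noindent\emph{Proof of (a).}
Start with the standard weighting and add $g\theta$ to $b_i$ and $h_i$ for each $i\in P\cup\{i_0\}$. Replace the $\ell_i$ ($i\in I$) and the $b_j$ ($j\in J$) by a unit $0$-solution of cost $\theta$, with the weights on side $T_0$ multiplied by $g$. The new vertices inherit all their other adjacencies from $\Phi$. By \eqref{con} and \eqref{room}, the resulting generalised wheel $\Psi$ has weight $2D+1$, and each vertex misses weight at most $D$.

All hub vertices are adjacent to both $e_1$ and $f_1$, and every vertex of the odd cycle has a hub neighbour. So $\Psi$ is not 3-colourable. Also $K_{r-3}+\Psi$ has a valid colouring, so no factor of $H$ maps to it. By Lemma~\ref{prod}, neither does $H$. Giving each vertex of $K_{r-3}$ weight $D$ shows that $\delta_H\ge\lambda_r(D)$.

\medskip\noindent\emph{Proof of (b).}
Take $G$ with $\chi(G)>r$, $H\nrightarrow G$ and $\delta(G)\ge\lambda_r(D)|G|$. Weight it uniformly with total weight $(r-1)D+1$. Each vertex misses weight at most $D$, so any $r-1$ vertices have common neighbours of weight at least $1$. Below, `bounded' means bounded by a computable function of $r$, $\Phi$ and $\cF'$.

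Lemma~\ref{cert} gives a bounded set $Z_0$ with $\chi(G[Z_0])>r$. Extend it to a bounded set $Z$ containing a vertex with each neighbourhood in $Z_0$ that occurs in $G$. By adding common neighbours and then cliques, the graph induced by any bounded superset of $Z$ extends to a bounded $r$-rich subgraph of $G$. This subgraph is not a factor of $H$, so for large enough $z$ it has a valid colouring.

Let $k\ge2m+1$ bound the orders of the members of $\cF'$. Then some colouring $\varphi$ of $Z$ extends to a valid colouring of $G[Z\cup S]$ for \emph{every} set $S$ of at most $k$ vertices. Otherwise, taking the union of one bad set for each $\varphi$ would give a bounded superset of $Z$ with no valid colouring. This determines $z$.

Since $\chi(G[Z_0])>r$, the set $\varphi(Z_0)$ contains $K_{r-3}$, the cycle and a hub vertex. Give each vertex of $G$ the colour of a vertex of $Z$ with the same neighbourhood in $Z_0$, and weight each colour by its preimage. Each member of $\varphi(Z_0)$ then misses weight at most $D$. In particular the vertices of $K_{r-3}$ have weight at most $D$, so $\Phi$ has weight at least $2D+1$. By Lemma~\ref{frame}(i), $\varphi(Z)$ contains the whole hub.

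Let $\Lambda(v)$ be the set of colours that $v$ takes in homomorphisms $G[Z\cup\{v\}]\to K_{r-3}+\Phi$ extending $\varphi$. A \emph{selection} picks a colour from $\Lambda(v)$ for each $v$. In the same way as above, the weighting of $\Phi$ given by any selection satisfies the hypotheses of Lemma~\ref{frame}(ii). Put
\[U_i=\{v:\Lambda(v)=\{\ell_i\}\}\quad(i\in I),\qquad U_j=\{v:\Lambda(v)=\{b_j\}\}\quad(j\in J).\]
By the choice of $\varphi$, these sets form a typed graph $U$ avoiding $\cF'$.

From each non-empty type of $U$, choose a vertex missing the most weight on the other side of $U$. Colour each vertex $v$ of $G$ according to a valid extension of $\varphi$ to $v$ and the chosen vertices. Let $s,t,\theta',\eps$ belong to this selection. A chosen vertex misses every vertex whose colour is not adjacent to its own. Hence, on the other side of $U$, vertices of $U_i$ miss weight at most $h_i-t$ for $i\in I$, and vertices of $U_j$ miss weight at most $s$ for $j\in J$.

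For $j\in J$, a selection that avoids $b_j$ wherever possible shows that $U_j$ has weight at least $g$. For $i\in I$, alter our selection only by replacing the colour $\ell_i$ wherever possible. This cannot increase $s$, so $U_i$ has weight at least $1-\eps$. Lemma~\ref{frame} also gives
\[\theta'\le\theta-\frac{N\eps}{6(n+1)M},\]
so $\eps$ is small. Rescaling each type of $U$ to weight $1$ gives a unit $O_m(\eps)$-solution of cost $\theta'$. As $N$ is large, Lemma~\ref{unit} completes the proof.\qed

\section{Programs}\label{sec:prog}

An \emph{array} is a partial function $\tau\colon\NN^2\to\{\pm1\}$. A \emph{program} is a finite list of non-empty finite arrays, called \emph{patterns}. Each pattern comes with a set of translations, which is one of $\{0\}^2$, $\NN\times\{0\}$, $\{0\}\times\NN$ and $\NN^2$. An array is \emph{legal} if it extends none of the resulting translates. The program is \emph{consistent} if there is a legal array on $\NN^2$, or equivalently on every square $\{0,\dots,j\}^2$. It \emph{outputs} $e_0,e_1,\dots$ if, for each $j$, every legal array on $\{0,\dots,j\}^2$ has $\tau(j,0)=e_j$.

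\begin{lemma}\label{prog}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\beta\ge2$ be an integer. Let $y\in(0,1)$ be algebraic or equal to $\sum_{n\ge1}\beta^{1-2^n}$, with expansion $y=\sum_{j\ge0}y_j\beta^{-j-1}$ in base $\beta$. For every $a\ge1$, some consistent program outputs the sequence with $e_j=1$ exactly when $y_j\ge a$.
\item Consistency is undecidable for programs that output the constant sequence $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first simulate larger alphabets. Let $b\ge4$ be even and divide $\NN\times(\NN\setminus\{0\})$ into $b\times b$ blocks, indexed by $(p,q)\in\NN^2$. In each block, fix the first two entries of the lowest row to be $1$. In the other rows, leave free the entries with even first coordinate. Fix all remaining entries to be $-1$. Two horizontally consecutive $1$s then identify the corner of a block. A program can enforce this layout by prescribing the first corner and making each corner force its block and the next two corners. It can then impose any local rules on the $b(b-1)/2$ free bits of the blocks. Encoding Wang tiles in the blocks, and fixing row $0$ to be $-1$, proves (ii).

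For (i), rational $y$ have eventually periodic digits, which are easily enforced. For the series only $a=1$ is non-trivial. Let $\tau(j,k)$ record the parity of the number of walks of length $j$ from $0$ to $k$ on the path $\NN$. This obeys a local recurrence that determines $\tau(j,0)$ within $\{0,\dots,j\}^2$. By the parity of the Catalan numbers, the count for $k=0$ is odd exactly when $j=2^n-2$ with $n\ge1$.

Now let $y$ have minimal polynomial $\sum_{i=0}^dc_ix^i\in\mathbb Z[x]$ with $d\ge2$, and put $B=\beta^{2db}$. We describe numbers $x_i=\sum_px_i[p]B^{-p-1}$, intended to equal $y^i$, for $1\le i\le d$. Block $(p,q)$ stores the base-$B$ digits $x_i[p]$, $x_1[q]$ and $x_1[p+q]$, and local copying rules keep these consistent. For each $i<d$ it also stores the digits $s_{p,q},u_{p,q}$ of a long multiplication:
\[x_i[p]\,x_1[q]+s_{p,q+1}+u_{p+1,q}=s_{p+1,q}+Bu_{p,q},\qquad s_{0,q}=u_{0,q},\qquad s_{p,0}=x_{i+1}[p].\]
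The left-hand side of the first equation is below $B^2$. So, given $x_i$ and $x_1$, suitable digits exist: solve backwards for terminating expansions and use compactness. Multiplying by $B^{-p-q-2}$ and summing shows that a legal $n\times n$ square of blocks has $x_{i+1}=x_ix_1+O(B^{-n})$. Here the expansions are truncated and the constant is independent of $n$.

Block $(p,0)$ also stores an integer $r_p$ with
\[|r_p|\le\sum|c_i|,\qquad r_0=c_0,\qquad r_{p+1}=Br_p+\sum_{i\ge1}c_ix_i[p].\]
Such integers exist when $x_i=y^i$, and they force $c_0+\sum_{i\ge1}c_ix_i=O(B^{-n})$. We prescribe $x_1[0]$, which for large $b$ isolates the simple root $y$. Then $x_1=y+O(B^{-n})$. By Liouville's inequality, for large $n$ all the digits $x_1[q]$ with $q\le n/2d$ are those of $y$.

It remains to deliver the digits to row $0$. Block $(p,q)$ stores a word $w_{p,q}$ of $b$ digits in base $\beta$. The words $w_{0,q},\dots,w_{2d-1,q}$ spell $x_1[q]$, and $w_{p+2d,q}=w_{p,q+1}$. For large $n$, we require the entries $\tau(j,0)$ with $\lfloor j/b\rfloor=n$ to be read from $w_{n-2d,1}$. The square $\{0,\dots,j\}^2$ contains $n\times n$ blocks, so this word is correct. The finitely many earlier entries are prescribed directly. Each block stores $O_{y,\beta}(b)$ bits, which fit when $b$ is large.
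\end{proof}

\section{A system that runs programs}\label{sec:tube}

The system in this section has no cost coordinate; one is added in \S\ref{sec:main}.

\begin{proposition}\label{tube}
There are constants $P,j_0,C$ and a system, in which $\Pi_c$ has an additional coordinate $\omega_c$, with the following property. From a program and a sign $\varsigma$ one can compute a family $\cF$. Suppose the program outputs $e$, and put
\[d_j=\varsigma\quad(j<j_0),\qquad d_{j+j_0}=\varsigma e_j,\qquad\omega=\frac98\sum_{j\ge0}d_j4^{-jP-P/2},\qquad V=\max_c|\omega_c-\omega|.\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the program is consistent, then there is a $0$-solution with $V=0$.
\item Every $\eps$-solution has $\omega_c-\omega\le V/10+C\eps$ for $c=0,1$.
\item If there are $\eps$-solutions with $V+\eps$ arbitrarily small, then the program is consistent.
\end{enumerate}
\end{proposition}

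Let $A$ be a large integer, and let $P$ be a multiple of $8$ that is large in terms of $A$. Implicit constants in this section depend on neither.

\subsection{The intended solution}

The \emph{model} $\Gamma$ consists of two \emph{tubes}. Tube $c\in\{0,1\}$ has \emph{light} cells $X^c_h$ ($h\ge1$) on side $c$ and \emph{heavy} cells $Y^c_h$ ($h\ge0$) on side $1-c$. Each cell has seven vertices, indexed by $\mathbb Z_7$. Their \emph{level} is $h$ and their \emph{digit} is $d_{\lfloor h/P\rfloor}$. Certain pairs of vertices are \emph{plus} or \emph{minus partners}.
\begin{itemize}
\item A vertex of $X^c_h$ and a vertex of $Y^c_{h'}$ are plus partners if $h-2\le h'\le h+1$ and their indices differ by $\pm1$. They are minus partners if $h'\in\{h-1,h\}$ and their indices do not differ by $\pm1$.
\item Let $(\chi_0,\chi_1,\chi_2)=(2,1,-1)$ and $k_j=jP+P/2$. For $0\le a,b\le2$, place a fixed $|\chi_a\chi_b|$-regular bipartite graph of partners between $X^0_{k_j+a}$ and $X^1_{k_j+b}$, with the sign of $d_j\chi_a\chi_b$. These pairs form the $j$th \emph{coupling}.
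\end{itemize}
For a function $W$ on the vertices, let $\bal_W(u)$ be its sum over the plus partners of $u$ minus its sum over the minus partners. Give a vertex $u$ of level $h$ the weight
\[w_u=2^{-h}\quad\text{if $u$ is light},\qquad w_u=A2^{-h}+\frac98\sum_{j:\,k_j\ge h}d_j2^{h-2k_j}\quad\text{if $u$ is heavy}.\]
Heavy weights are $(A+O(1))2^{-h}$.

We claim that $\bal_w(u)=0$ on all levels $h\ge2$. For a function that is constant on cells, the partners within a tube contribute four consecutive values with coefficients $2,-3,-3,2$. This annihilates both $2^{-h}$ and $2^h$. The function on heavy cells that equals $2^{h-k_j}$ for $h\le k_j$, and zero afterwards, contributes $-2\chi_a$ at light level $k_j+a$ and nothing elsewhere. The coupling contributes $\frac94d_j\chi_a2^{-k_j}$ at that level, so the claim follows.

The cells $X^c_1,X^c_2,X^c_3,Y^c_0,Y^c_1,Y^c_2$ are \emph{top}, and each of their vertices has its own type and its own \emph{slot}. For any other vertex, the slot records its tube, whether it is light, its index, and its level modulo $P$. Its type consists of its slot and its digit. A pair of types is \emph{plus} or \emph{minus} if, for some digit sequence, it occurs as the types of such partners. No pair of types is both. Such a pair determines the difference between the levels of the partners, and conversely any two vertices with these types and this difference are partners.

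\emph{Group $j$} of tube $c$ has four \emph{marked} vertices. They are the vertices $0,1$ of $X^c_{jP+P/4}$, with marks $+1,-1$, and the vertices $0,1$ of $X^c_{jP+P/4+6}$, with marks $-1,+1$. The first of these is the \emph{anchor}. The two marks carry equal weight in each group. Being top, being an anchor and having a given mark depend only on the type, so these terms make sense in any typed graph.

Given an array $\tau$ on $\NN^2$, the graph $\Gamma(\tau)$ has three kinds of edge. We join all plus partners. We join all pairs whose types are minus but which are not partners. Finally, we join a vertex in group $i$ of tube $0$ to a vertex in group $j$ of tube $1$ if the product of their marks is $\tau(i,j)$.

We can now define the system. Top types of level at most $1$ have demand zero. For every other type $t$, let $a_t$ be the sum of the $\beta_{t'}$ with $tt'$ minus, plus half the weight of the marked types on the other side if $t$ is marked. Since $\bal_w=0$, the graph $\Gamma(\tau)$ meets these demands.

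The total weight of a light slot in $\Gamma$ is a rational constant. A top heavy slot of level $h$ has weight $A2^{-h}+2^h\omega$. Summing geometric series shows that any other heavy slot, with first level $h_0$, has weight
\begin{equation}\label{slot}
\kappa-\frac{2^{h_0}}{2^P-1}\,\omega+\kappa'\zeta,\qquad\text{where }\zeta=\sum_jd_j2^{-k_j}.
\end{equation}
Here $\kappa$ and $\kappa'\in[0,2]$ are rationals depending only on the slot. Let $\zeta_c$ be $2^{-P/4}$ times the difference between the weights of the anchor types of tube $c$ with digits $+1$ and $-1$. In $\Gamma$ we have $\zeta_c=\zeta$. The polytope $\Pi_c$ is defined by the above demands, the bound $|\omega_c|\le2^{1-P}$, and the formulas for the slot weights on side $c$ with $\omega_c,\zeta_c$ in place of $\omega,\zeta$. It does not depend on the program.

\subsection{The forbidden graphs}

A \emph{route} in a typed graph is a sequence of vertices in which consecutive terms are either joined by an edge of plus type or both top. The types assign a change of level, of size at most three, to each step. The sum of these changes is the \emph{drop} of the route. In $\Gamma(\tau)$ the drop is the true difference in level.

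There is an $\ell=\ell(P)$ with the following property, for all $k\ge2$. Any two vertices of $\Gamma$ on levels $2,\dots,k$ that are at most ten levels apart are joined by a route of length at most $\ell$ within levels $2,\dots,k$, whose plus edges all join different levels. Indeed, three consecutive levels of a tube are connected in this way, and $Y^c_3$ is joined to $X^c_2$. The tubes are joined at the top and, since $\chi_0\chi_1>0>\chi_0\chi_2$, in every coupling.

Put $j_0=30\ell+4$ and let $L$ be large in terms of $P$ and $\ell$. Say that $y$ is \emph{$a$ below} $x$ if there is a route from $x$ to $y$ of length at most $L$ and drop $a$. An anchor is \emph{first} if it is $P/4-h$ below some top vertex of level $h$. For anchors $x$ and $y$ of tubes $0$ and $1$, the pair $(x,y)$ \emph{reads} $e\in\{\pm1\}$ if $x$ has a neighbour with mark $e$ that is $0$ or $6$ below $y$. We impose the following rules.
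\begin{enumerate}[label=(R\arabic*)]
\item Every edge is of plus type, is of minus type, or joins two marked vertices.
\item If the types of $x$ and $y$ are minus, with level difference $a$, and $y$ is $a$ below $x$, then $xy$ is not an edge.
\item If $x$ and $y$ lie in the same tube and have opposite marks, and $y$ is $0$ or $\pm6$ below $x$, then they have no common marked neighbour.
\item If $y$ is $a$ below a top vertex of level $h$, and $h+a<j_0P$, then $y$ has the type of a vertex of $\Gamma$ of level $h+a$.
\item If $(x,y)$ reads $e$, $y$ is first, and $z$ is $a$ below $x$ with $\lfloor a/P+1/4\rfloor=j_0$, then $z$ is not top and has digit $\varsigma e$.
\item For each pattern $\pi$ of the program, with domain in $\{0,\dots,k\}^2$ for $k$ minimal, the following does not occur. There are anchors $x_0,\dots,x_p$ and $y_0,\dots,y_q$, each $P$ below its predecessor, where $p,q\le k$ are the largest coordinates in the domain. The pair $(x_a,y_b)$ reads $\pi(a,b)$ throughout the domain. The anchor $x_0$ is first if $\pi$ is not translated horizontally, and $y_0$ is first if $\pi$ is not translated vertically.
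\end{enumerate}
Each rule forbids homomorphisms from finitely many typed graphs, which can be computed from the program and $\varsigma$. Any isolated vertices in these graphs are top, and we delete them. This gives $\cF$. If $\tau$ is legal, then $\Gamma(\tau)$ obeys the rules and contains every top type, so it avoids $\cF$. This proves Proposition~\ref{tube}(i).

\subsection{A recurrence}

Let $E$ be the adjacency matrix of $C_7$, which is invertible, and let $J$ be the all-ones matrix. Regard a function on the light cells of a tube, or on its heavy cells, as a sequence of vectors $\xi_h\in\mathbb R^7$. Its contributions to the balances within that tube are
\begin{equation}\label{rec}
f_h=E(\xi_h+2\xi_{h-1}+2\xi_{h-2}+\xi_{h-3})-J(\xi_{h-1}+\xi_{h-2}).
\end{equation}
The vector $f_h$ belongs to $Y_{h-2}$ in the light case and to $X_{h-1}$ in the heavy case. The \emph{response} to $f$ is the solution $\xi$ that vanishes on the three top cells. Write $\bar f$ for the sum of the entries of a vector $f$, and $f^\circ$ for its component of sum zero. The response satisfies
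\begin{equation}\label{green}
\bar\xi_h=\sum_{i\le h}g_{h-i}\bar f_i,\qquad\xi_h^\circ=\sum_{i\le h}g'_{h-i}E^{-1}f_i^\circ,
\end{equation}
where
\[\sum_jg_jz^j=\frac1{(1+z)(1-2z)(2-z)},\qquad\sum_jg'_jz^j=\frac1{1+2z+2z^2+z^3}=\frac{1-2z+2z^2-z^3}{1-z^6}.\]
The coefficients of $1/((1+z)(1-2z))$ are $(2^{j+1}+(-1)^j)/3$. So $g_j$ is positive and $\Theta(2^j)$, while $g'_j$ has period six.

\subsection{Proof of Proposition \ref{tube}(ii) and (iii)}

Take an $\eps$-solution, where we may assume $\eps>0$. Let $\eps'$ be $\eps$ times twice the number of types, and put $\mu=V+\eps'$ and $\eta=2^{-P/8}$. We have $V\le2^{2-P}$. So if $16\mu>\eta$, then $V\le\eps'$ and (ii) is trivial. Otherwise we rebuild $\Gamma$ inside the solution, in stages $k=2,3,\dots$, for as long as $4^k\mu\le\eta$.

At the start of stage $k$, each vertex $u$ of $\Gamma$ on levels $2,\dots,k$ has a \emph{representative} $x_u$ of the same type, and plus partners on different levels have adjacent representatives. For $k=2$ any vertices of the right types will do. Representatives at most ten levels apart are joined by a route of length at most $\ell$ with the correct drop.

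Call $u$ \emph{visible} if it is light of level at most $k+2$ or heavy of level at most $k+1$. Suppose $u$ is visible and has level $h$. Fix once and for all a vertex $u^*$ of level $h^*=\max(2,h-2)$. Let $S_u$ be the set of vertices with the type of $u$ that can be reached from $x_{u^*}$ by a route of length at most $\ell+1$ and drop $h-h^*$. Let $W_u$ be the weight of $S_u$. If $u$ is top, then $S_u$ is the whole type. Each stage has six steps, and may use the conclusions of the previous stage.

\medskip\noindent\emph{Step 1: routes lead to the expected types.}
Suppose a route of length at most $10\ell$ and drop $a$ leads from a representative of level $h$ to a vertex $y$. We claim that $y$ has the type of a vertex of $\Gamma$ of level $h+a$.

If $h+a<j_0P$, this follows from (R4). Otherwise put $j=\lfloor(h+a)/P\rfloor-j_0$, so that $0\le j\le(k-1)/P-3$. By Step 6 of the previous stage, each pair of representatives of anchors in groups $0,\dots,j$, one from each tube, reads some value. By (R6) these values form a legal array, whose $(j,0)$ entry must be $e_j$. By (R5), $y$ is not top and has the correct digit. Routes always respect levels modulo $P$, so the claim follows.

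\medskip\noindent\emph{Step 2: the slack.}
Let $u$ be represented. Its partners are visible and have distinct types. By Step 1, each edge of plus type at $x_u$ ends in $S_{u'}$ for a plus partner $u'$. By (R2), $x_u$ misses $S_{u'}$ for each minus partner $u'$. For marked $x$, let $m(x)$ be the weight of its marked neighbours minus half the marked weight on the other side. Put $m(x)=0$ for unmarked $x$. The demand at $x_u$ gives
\begin{equation}\label{slack}
\bal_W(u)+m(x_u)+\eps'\ge\text{the weight missed by $x_u$ in the sets of the plus partners of $u$}.
\end{equation}
By (R3), oppositely marked representatives $x,x'$ in a group satisfy $m(x)+m(x')\le0$. So for each group there is a number $\alpha$ with $m\le\alpha$ on its representatives marked $+1$ and $m\le-\alpha$ on those marked $-1$. Choose it with $|\alpha|$ least. Put $\alpha_u=\pm\alpha$ according to the mark of $u$, and $\alpha_u=0$ for unmarked $u$. Then
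\[\sigma_u:=\bal_W(u)+\alpha_u+\eps'\]
is at least $\alpha_u-m(x_u)\ge0$, and is also at least the right-hand side of \eqref{slack}.

\medskip\noindent\emph{Step 3: the sets $S_u$ are disjoint.}
Otherwise $S_u$ meets $S_{u'}$, where $u$ is newly visible and $u'$ has the same type and lies $aP$ levels earlier, with $a\ge1$. As $u'$ is not top, $k-aP\ge2$. Let $x$ represent a heavy vertex of level $k-1$. Let $u_1$ be one of its minus partners of level $k$, and let $u_1'$ be the corresponding vertex of level $k-aP$.

Passing through $S_u\cap S_{u'}$, we can reach every vertex of $S_{u_1'}$ from $x$ by a route of length at most $5\ell+3$ and drop $1$. By Step 1 these vertices have the type of $u_1$, so $x$ misses them by (R2). By Step 4 of the previous stage they have weight at least $2^{P-k-1}$, whereas the neighbours of $x$ along edges of plus type have weight $O(2^{-k})$. This contradicts the demand at $x$.

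\medskip\noindent\emph{Step 4: light cells.}
On light cells put $\xi=W-w$. In each tube, $\xi$ satisfies \eqref{rec} with $f=\sigma-\eps'$ and is $O(\eps')$ on the top cells. Let $s(X)$ be the sum over a cell $X$ of the response to $\sigma$. Since $\sigma\ge0$, \eqref{green} shows that $s(X)\ge0$. It also shows that the entries of this response in $X$, and all the $\sigma_u$ contributing to them, are $O(s(X))$. The rest of $\xi$ is $O(2^h\eps')$ at level $h$.

For a visible non-top cell of level $h$, let $\sum^{(h)}$ denote summation over the non-top levels $h'\le h$ with $h'\equiv h\pmod P$. The sets at these levels are disjoint, so their weight is at most that of their seven slots. In $\Gamma$, the later vertices of these slots have weight $O(2^{-h-P})$. Therefore
\begin{equation}\label{light}
{\textstyle\sum^{(h)}}s(X^c_{h'})=O(2^{-h-P}+2^h\eps').
\end{equation}
Hence $W_u=(1+O(\eta))2^{-h}$ for visible light $u$, and $\sigma_u=O(\eta2^{-k})$ for represented heavy $u$. Applying \eqref{light} at the last visible level of a slot also gives the following.
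\begin{itemize}
\item[$(*)$] In each light slot, the sum of $|\xi_u|$ over visible $u$ is $O(2^{-k})$, and so is the weight outside their sets $S_u$.
\end{itemize}
This has two consequences. First, $\zeta_c-\zeta=O(\eta^22^{-k})$. Second, by (R3), a marked vertex $x$ has neighbours of at most one mark in the sets of any fully visible group on the other side. So $m(x)\le O(2^{-k})$, and hence $\alpha_u=O(2^{-k})$. If $x$ has no neighbour in the sets of such a group, then the bound on $m(x)$ decreases by half the weight of that group in $\Gamma$.

\medskip\noindent\emph{Step 5: heavy cells.}
Consider the cells $Y_h=Y^{1-c}_h$, which lie on side $c$. Put $v=\omega_c-\omega$, and put $\xi_u=W_u-w_u-2^hv$ at level $h$. Again $\xi$ is $O(\eps')$ on the top cells. It satisfies \eqref{rec} with $f=\sigma-\eps'-\alpha-\gamma$, where $\gamma$ is the contribution to the balances made through the couplings by $\xi$ on the cells $X^c_h$. We treat $\sigma$, $\eps'$ and the top values as before, and define $s(Y_h)\ge0$ in the same way.

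The term $\alpha$ has sum zero on each cell. Each group contributes two opposite vectors six levels apart, and $g'$ has period six. So at most one group affects any level, and the response to $\alpha$ has sum zero and entries $O(2^{-k})$. By $(*)$, the same is true of the response to $\gamma^\circ$.

It remains to consider the sums of $\gamma$. On the cells $X^c_h$, put $z_h=2\bar\xi_h+\bar\xi_{h+1}-\bar\xi_{h+2}$. The sum of $\gamma$ over $X^{1-c}_{k_j+a}$ is $d_j\chi_az_{k_j}$. We have $z_1=O(\eps')$, and the recurrence of Step 4 gives
\[z_{h-1}-2z_h=\bar\sigma(Y^c_h)-7\eps'.\]
So the response to these sums at $Y_h$ is
\[O\Bigl(\sum_{i<h}2^{h-i}|z_i|\Bigr)=O\Bigl(\sum_{i<h}2^{h-i}\bar\sigma(Y^c_i)+2^h\eps'\Bigr)=O\bigl(s(X^c_{h+1})+2^h\eps'\bigr).\]

Now compare the disjoint sets in the cells $Y_{h'}$ with the slot weights \eqref{slot}. The later vertices of these slots have weight $O(A2^{-h-P})$ in $\Gamma$. The terms involving $v$ combine by the identity
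\[{\textstyle\sum^{(h)}}2^{h'}+\frac{2^{h_0}}{2^P-1}=\frac{2^{h+P}}{2^P-1}.\]
Using \eqref{light} and the bound on $\zeta_c-\zeta$, we obtain
\begin{equation}\label{heavy}
{\textstyle\sum^{(h)}}s(Y_{h'})+\frac{7\cdot2^{h+P}}{2^P-1}\,v\le O(\eta^22^{-h}+2^h\eps')\qquad(3\le h\le k+1).
\end{equation}
As $|v|\le\eta4^{-k}$, it follows that $s(Y_h)=O(\eta2^{-h})$. Hence $W_u=(A+O(1))2^{-h}$ for visible heavy $u$, and $\sigma_u=O(\eta2^{-k})$ for all represented $u$.

\medskip\noindent\emph{Step 6: preparing the next stage.}
Let $u$ have level $k+1$. Then $W_u\ge2^{-k-2}$. It has $O(1)$ represented plus partners, and their representatives each miss weight $O(\eta2^{-k})$ in $S_u$. So we can choose $x_u\in S_u$ adjacent to all of them.

Finally, let $x_u$ and $x_{u'}$ represent the anchors of group $i$ in tube $0$ and group $j$ in tube $1$, where $i,j\le k/P-3$. Suppose this pair reads no value. Then $x_u$ has no neighbour in the sets of the latter group, so Step 4 gives
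\[\sigma_u\ge\alpha_u-m(x_u)\ge2^{2P-k}-O(2^{-k}).\]
This contradicts Step 5. So every such pair reads a value, and the stage is complete.

\medskip
At the last stage we have $4^{-k}<4\mu/\eta$. So \eqref{heavy} with $h=k+1$ gives $v\le O(\eta\mu+\eps')$, which proves (ii) since $\eta$ is small. If $V+\eps$ can be arbitrarily small, then the number of stages can be arbitrarily large. Step 6 and (R6) then give legal arrays on arbitrarily large squares, which proves (iii).\qed

\section{Exact values of $\delta_H$ -- proof of Theorem \ref{main}}\label{sec:main}

Put $\beta=4^P$. Take disjoint copies of the system in Proposition~\ref{tube}, one for each $a\in\{1,\dots,\beta\}$ and each sign $\varsigma$, and forbid edges between different copies. Write $\omega_c^{a,\pm}$ for their additional coordinates.

The two copies with index $a$ will run the same program, with output $e^a$. Their values of $\omega$ are then opposite, say $\pm\omega^a$. Put
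\[y=\sum_{j\ge0}|\{a:e^a_j=1\}|\,\beta^{-j-1}.\]
Then $\sum_a\omega^a=\kappa_1+\kappa_2y$ for fixed rationals $\kappa_1$ and $\kappa_2>0$. We complete the system by imposing
\[\omega_1^{a,+}+\omega_1^{a,-}=0\quad\text{for all }a,\qquad\theta=1-\frac1{\kappa_2}\Bigl(\sum_a\bigl(2\omega_0^{a,+}+\omega_0^{a,-}\bigr)-\kappa_1\Bigr)\in[0,1].\]
This system depends neither on the programs nor on $r$. Suppose $0<y<1$. If all the programs are consistent, then Proposition~\ref{tube}(i) gives a $0$-solution of cost $1-y$.

Consider any $\eps$-solution. For each $a$ there are four deviations $v_c^\pm=\omega_c^{a,\pm}\mp\omega^a$. Let $V_a$ be the largest of their absolute values. By Proposition~\ref{tube}(ii), each deviation is at most $V_a/10+C\eps$. Since $v_1^+=-v_1^-$, either $V_a\le2C\eps$ or one of $v_0^\pm$ equals $-V_a$. In both cases $2v_0^++v_0^-\le-V_a/2+7C\eps$. So, for an absolute constant $C'$, the cost of the solution is at least
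\[1-y+\frac1{2\kappa_2}\sum_aV_a-C'\eps.\]

Apply Proposition~\ref{transfer} with $K=C'+1$, and choose $c$ so that it applies to all $D\ge1/c$. Let $D_0,D_1,H$ be as it provides, and put $x^*=\lambda_r(D_0+D_1(1-y))$. If $\theta\in[0,1]$ and $\delta_H>\lambda_r(D_0+D_1\theta)$, then part (b) gives an $\eps$-solution with
\[\eps+\frac1{2\kappa_2}\sum_aV_a\le\theta-(1-y).\]
This is impossible for $\theta<1-y$. As $\lambda_r$ is continuous and strictly decreasing, $\delta_H\le x^*$. If $\delta_H=x^*$, then we may let $\theta$ decrease to $1-y$, and Proposition~\ref{tube}(iii) shows that every program is consistent. Together with Proposition~\ref{transfer}(a), this gives
\begin{equation}\label{final}
\delta_H\le x^*,\quad\text{with equality exactly when all the programs are consistent.}
\end{equation}

Now let $x$ be an algebraic number in the interval of the theorem. Then $x=\lambda_r(D)$ for an algebraic $D\ge1/c$. Take the corresponding $D_0,D_1$ and put $y=1-(D-D_0)/D_1$, which is algebraic and lies in $[1/2,2/3]$. With the programs of Lemma~\ref{prog}(i) we have $x^*=x$, and so $\delta_H=x$.

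The program with $a=\beta$ outputs the constant sequence $-1$. Replace it by an arbitrary program with this output. We can compute the resulting $H$, and by \eqref{final} we have $\delta_H\le x$, with equality exactly when that program is consistent. By Lemma~\ref{prog}(ii), this is undecidable.

Finally, the same argument applies to $y=\sum_{n\ge1}\beta^{1-2^n}$ with any of the pairs $D_0,D_1$. By Kempner's theorem $x^*$ is then transcendental, and it tends to $1-1/(r-1)$ as $D\to\infty$.\qed

\section{Concluding remarks}

Theorem~\ref{approx} provides a finite certificate whenever $\delta_H$ differs from a given algebraic number, so the difficulty in Theorem~\ref{main} lies entirely in certifying equality. When $\delta_H$ is irrational, no finite graph attains the supremum in Lemma~\ref{hom}. The graphs that approach it in our construction are cliques joined to 4-chromatic locally bipartite graphs, because every hub vertex of $\Phi$ misses a vertex of the cycle. They therefore belong to one of the two classes that already appear in Theorem~\ref{old}.

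Our constant $c$ is very small and we have not tried to optimise it. We have not determined which values occur between our interval and the range of Theorem~\ref{old}. It would be interesting to know where the discrete behaviour ends.

\begin{question}
What is the largest accumulation point of $\{\delta_H:\chi(H)=4\}$?
\end{question}

By Theorems~\ref{old} and~\ref{main}, it lies in $(1/2,8/15]$.

\end{document}
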